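# Discretization of Sums without Densities or Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coding theorems for linear codes are carried from finite alphabets to the real line by quantizing the auxiliary variables separately, in a way that preserves the mutual information between each variable and their sum. Shirani and Pradhan constructed such a discretization for pairs with a sufficiently regular joint density. We construct one for every pair of real random variables, with arbitrary side information. The main tool is a monotone rearrangement that takes the place of additive smoothing noise. We then show that two real summands is the only setting in which no hypothesis is needed: there are counterexamples with three summands and with two planar summands. For any number of summands in any dimension, finiteness of the information terms suffices, and it forces the law to be a countable mixture of densities on cosets of subspaces. As an application, we obtain the structured coding bound for the lossy two-help-one problem with general sources and test channels.

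## I. Introduction

Linear codes can outperform unstructured codes when a receiver needs only the sum of several codewords [2]–[4]. The resulting rate regions are most easily derived over finite fields. A natural way to transfer them to general alphabets, going back to Wyner [5], is to quantize finely and pass to the limit. For terms such as $I(X;U)$, the limit follows from data processing and lower semicontinuity. Linear coding bounds also contain $I(U;U+V)$ and $I(V;U+V)$, and for these the argument fails. The sum of the quantized variables is not a function of $U+V$, and the carry can reveal information about the summands.

Makkuva and Wu [7], building on Rényi [6], controlled the carry for independent variables with densities and finite entropies. Shirani and Pradhan [1, Theorem 1] treated dependent pairs by clipping, adding noise, and rounding. They assume a joint density with some regularity, and their proof uses finite variances and differential entropies. Pastore, Lim, Feng, Nazer and Gastpar [8], [9] developed a discretization theory for general integer linear combinations, in which integer-valued and continuous variables are separate cases. These results do not cover singular laws, or laws with both atoms and a continuous part.

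This paper determines when the hypotheses on the law can be removed.

- For two real variables, all of them can be removed (Theorem 1).
- For $k$ summands in $\mathbb R^d$, it suffices that the information terms in the coding bounds be finite (Theorem 2).
- For every $(k,d)\neq(2,1)$, some law admits no discretization that preserves these terms (Theorem 3).

Several ingredients are borrowed. The analysis of carries through fractional parts comes from [7]. Modular reduction is used in [8]. Preserving additive relations by Diophantine approximation is standard in additive combinatorics [16]. The structural part of Theorem 2 follows the idea of the Weil–Mackey converse to Haar's theorem [10], [11]. The counterexamples use the linearity-testing argument of [13] and a non-rational configuration of the kind surveyed in [14]. The main new ingredient is Lemma 4. It shows that a certain deterministic smoothing map is asymptotically unchanged by an absolutely continuous change of measure.

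Section II collects definitions and standard facts. Section III treats two real variables, and Section IV treats vectors and several summands. Section V gives the coding application, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* Logarithms are natural, and all random variables take values in Polish spaces. We write $\|\alpha\|$ for the total variation norm, so two probability measures are at distance at most $2$. The translate of $\alpha$ by $x$ is $\tau_x\alpha$, and
$$D_\alpha(x):=\|\tau_x\alpha-\alpha\|.$$
This function is even, subadditive and lower semicontinuous. The integer part $\lfloor\cdot\rfloor$ and fractional part $\{\cdot\}$ act coordinatewise. The tuple $(U_l)_{l\ne i}$ is written $U_{-i}$. The index $n$ of a sequence is often omitted.

## II. Preliminaries

### A. Discretizations

Let $k\ge2$, let $U_1,\dots,U_k$ take values in $\mathbb R^d$, and put $W=\sum_iU_i$. When $k=2$ we write $U,V$ for $U_1,U_2$.

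**Definition 1 (Discretization).** A *discretization* is a sequence $(\widehat U_{1,n},\dots,\widehat U_{k,n})$ of $\mathbb R^d$-valued variables with two properties:

- $\widehat U_{i,n}$ is a finite-valued function of $U_i$ and a private seed. The seeds are independent of each other and of all other variables.
- $\widehat U_{i,n}\to U_i$ in probability.

It is *deterministic* if no seeds are used. We write $\widehat W=\sum_i\widehat U_i$.

**Definition 2 (Faithfulness).** A discretization is *faithful* if $I(\widehat U_{-i};\widehat W)\to I(U_{-i};W)$ in $[0,\infty]$ for every $i$. It is *strongly faithful* if
$$I(\widehat U_{-i};\widehat W,S)\to I(U_{-i};W,S)$$
for every $i$ and every $S$ jointly distributed with $(U_1,\dots,U_k)$.

**Remark 1.** The usual procedures are not faithful in general. If $U=V=0$ and each receives independent uniform noise of the same width, as in [1], then $I(N_1;N_1+N_2)=1/2$ at every noise level. Rounding without noise also fails. If $U,V$ are independent and uniform on $\{0,\frac13,\frac23\}$, rounding to $2^{-n}\mathbb Z$ gives an alphabet proportional to $\{0,m,2m\pm1\}$. The sum then has six values instead of five, for every $n\ge3$.

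### B. Convergence of Information Measures

We use Pinsker's inequality $\|P-Q\|\le\sqrt{2D(P\|Q)}$ and the following standard facts. For (a)–(d), see [15].

**Lemma 1 (Standard Facts).**

(a) If $(A_n,B_n)\to(A,B)$ in distribution, then $\liminf I(A_n;B_n)\ge I(A;B)$. In particular, if $A_n\to A$ in probability and $Q$ is a finite-valued function of $A$, then $H(Q|A_n)\to0$.

(b) If $I(A;B|C)<\infty$, then $P_{A|B,C}\ll P_{A|C}$ almost surely.

(c) If $N_n\in\mathbb Z^d$ and $\mathbb E|N_n|\to0$, then $H(N_n)\to0$.

(d) If $C_n$ takes a bounded number of values, and the law of $(A_n,C_n)$ is at distance $o(1)$ from a product law, then $I(A_n;C_n)\to0$.

(e) (Dirichlet.) For every countable $\mathsf P\subset\mathbb R$ there are integers $\theta_n\to\infty$ with $\operatorname{dist}(\theta_na,\mathbb Z)\to0$ for all $a\in\mathsf P$.

(f) If $\alpha$ is a probability measure, $\alpha(\mathsf K)>0.9$ and $D_\alpha(y)\le1$, then $y\in\mathsf K-\mathsf K$. Indeed, $\alpha(\mathsf K+y)>0.4$.

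By (a) and data processing, terms such as $I(X;\widehat U)$ and $I(\widehat U;\widehat V)$ converge for every discretization. For terms containing $\widehat W$, part (a) gives the lower bound. Only the upper bound needs proof, and only when the limit is finite.

**Lemma 2 (Fractional Parts).** Let $\beta$ be a finite measure on $\mathbb R^m$ with a density. Its image under $y\mapsto(\lfloor\theta y+c\rfloor,\{\theta y+c\})$ is within distance
$$2^m\sup_{|t|_\infty\le1/\theta}D_\beta(t)$$
of the product of the first marginal with the uniform law on $[0,1)^m$.

*Proof.* The distance equals $\|b-\bar b\|_1$, where $b$ is the density and $\bar b$ is its average over the quantization cells. This is at most $\theta^m\int_{|t|_\infty\le1/\theta}D_\beta(t)\,dt$. ∎

To obtain finite alphabets without moment conditions, we wrap instead of clipping. Let $[a]_M$ be the coordinatewise residue of $a\in\mathbb Z^d$ modulo $2M+1$, taken in $[-M,M]$. Note that $|[a]_M|\le|a|$.

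**Lemma 3 (Wrapping).** Let $A_1,\dots,A_k\in\mathbb Z^d$ and $M$ depend on $n$, with $P(\max_l|A_l|_\infty>M/k)\to0$. Then for all $S,S'$,
$$I\Big(([A_l]_M)_{l\ne i},S';\sum_l[A_l]_M,S\Big)\le I\Big(A_{-i},S';\sum_lA_l,S\Big)+o(1).$$

*Proof.* Write $\sum_l[A_l]_M=[\sum_lA_l]_M+(2M+1)N$. Then $|N|_\infty\le k$ and $P(N\ne0)\to0$. By data processing, the left side exceeds the information term on the right by at most $H(N)$, which tends to $0$. ∎

## III. Framework for Two Real Variables

### A. Smoothing by Rearrangement

Additive noise smooths the law of a variable, but it also appears in the sum. We produce the same smoothed law by a deterministic map. Let $\lambda_r$ be the uniform law on $[-r,r]$.

**Definition 3 (Rearrangement).** Let $\alpha$ be a finite nonatomic measure on $\mathbb R$. Let $F_\alpha$ and $G_\alpha$ be the distribution functions of $\alpha$ and $\alpha*\lambda_r$. Define
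$$T_r^\alpha(u):=\min\{y\ge u-r:\ G_\alpha(y)\ge F_\alpha(u)\}.$$

We have $G_\alpha(u-r)\le F_\alpha(u)\le G_\alpha(u+r)$. Hence $|T^\alpha_r(u)-u|\le r$ and $G_\alpha(T_r^\alpha(u))=F_\alpha(u)$. So $T_r^\alpha$ is a version of the classical monotone map carrying $\alpha$ to $\alpha*\lambda_r$. The construction commutes with translations.

**Lemma 4 (Locality).** Let $\alpha\ll\mu$ be finite nonatomic measures on $\mathbb R$. As $r\to0$,
$$\frac1r\int|T_r^\mu-T_r^\alpha|\,d\alpha\to0,\tag{1}$$
$$\|(T_r^\mu)_*\alpha-\alpha*\lambda_r\|\to0.\tag{2}$$

*Proof.* See Appendix A.

### B. Discretization of the Variables and Their Sum

**Theorem 1.** Every pair $(U,V)$ of real random variables has a strongly faithful discretization. It depends only on $P_{UV}$, takes values in $\theta_n^{-1}\mathbb Z$ for some integers $\theta_n$, and satisfies
$$|\widehat U_n|\le|U|+\epsilon_n,\qquad|\widehat V_n|\le|V|+\epsilon_n$$
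for constants $\epsilon_n\to0$. It is deterministic unless exactly one of $I(U;U+V)$ and $I(V;U+V)$ is finite.

Consequently, for all $X,Y,S$ jointly distributed with $(U,V)$, the following limits hold in $[0,\infty]$:
$$I(X;\widehat U)\to I(X;U),\qquad I(Y;\widehat V)\to I(Y;V),\qquad I(\widehat U;\widehat V)\to I(U;V),$$
$$I(\widehat U;\widehat U+\widehat V,S)\to I(U;U+V,S),\qquad I(\widehat V;\widehat U+\widehat V,S)\to I(V;U+V,S).$$

*Proof Outline.* The main case is that in which $I(U;W)$ and $I(V;W)$ are both finite. We rearrange the nonatomic parts of $U$ and $-V$ separately. Given $W$, their laws are translates of each other, so by (1) the two displacements nearly cancel in the sum. By (2), the fractional part of the rearranged variable is nearly uniform and independent of its integer part. The carry therefore reveals nothing. Atoms are left in place, and the step size is chosen by Dirichlet's theorem. Appendix B gives the full proof.

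**Remark 2.** Theorem 1 gives the information limits of [1, Theorem 1 and Corollary 1] with no assumption on the law. A Markov chain $U-X-Y-V$ is inherited by $\widehat U,\widehat V$.

Expected distortions also converge. If $f$ is continuous in $(u,v)$, dominated convergence gives $\mathbb Ef(X,Y,\widehat U,\widehat V)\to\mathbb Ef(X,Y,U,V)$ whenever
$$\mathbb E\sup_{|u|\le|U|+1,\ |v|\le|V|+1}|f(X,Y,u,v)|<\infty.$$
Some such condition is unavoidable. For a Cauchy source, every finite-valued reconstruction has infinite squared error.

## IV. Vectors and Several Summands

With $k$ users, linear coding bounds contain the differences $H(W)-H(U_i)$. For finite alphabets these equal
$$I(U_{-i};W)-I(U_i;U_{-i}).\tag{3}$$
We first assume only that the two terms in (3) are finite.

**Theorem 2.** Let $U_1,\dots,U_k\in\mathbb R^d$ satisfy $I(U_i;U_{-i})<\infty$ and $I(U_{-i};W)<\infty$ for every $i$.

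(a) There are subspaces $E_j\subseteq\mathbb R^d$ and a countably valued variable $J$, which is almost surely a function of each $U_i$ and of $W$, with the following property. Given $J=j$, the law of $(U_1,\dots,U_k)$ is carried by countably many cosets of $E_j^k$, and it has a density on each.

(b) There is a deterministic, strongly faithful discretization with $|\widehat U_i|\le|U_i|+\epsilon_n$, where $\epsilon_n\to0$.

*Proof.* See Appendix C.

For $d=1$, part (a) says that the variables are either all discrete or jointly absolutely continuous, according to the value of $J$.

Step 1 of Appendix B is valid in $\mathbb R^d$. Together with Theorem 2, it shows that two random vectors have a strongly faithful discretization, except possibly when $I(U;V)=\infty$ while $I(U;W)$ and $I(V;W)$ are finite. The next theorem shows that this exception occurs.

**Theorem 3.** Let $k\ge2$ and $d\ge1$, with $(k,d)\ne(2,1)$. There are $U_1,\dots,U_k\in\mathbb R^d$, with $I(U_{-i};W)<\infty$ for every $i$, that have no faithful discretization, deterministic or randomized.

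*Proof.* See Appendix D.

**Corollary 1.** Every law on $(\mathbb R^d)^k$ has a faithful discretization if and only if $(k,d)=(2,1)$.

## V. Lossy Two-Help-One Problem

Let $(X,Y,Z)$ be a memoryless source. Two encoders observe $X^n$ and $Y^n$ separately, and a decoder reconstructs $Z^n$. A triple $(R_1,R_2,\Delta)$ is *achievable* if, for every $\xi>0$, some block code has rates at most $R_i+\xi$ and expected per-letter distortion at most $\Delta+\xi$.

We assume that the distortion $\rho(z,\hat z)\ge0$ is measurable, is continuous in $\hat z\in\mathbb R$, and satisfies $\mathbb E\sup_{|\hat z|\le r}\rho(Z,\hat z)<\infty$ for every $r$.

We use the following result of Krithivasan and Pradhan [3, Theorem 1], specialized to a prime field. Suppose that $X,Y$ are finite-valued and $U-X-Y-V$, with $U,V\in\mathbb F_p$. Then the rates $H(U+V)-H(U|X)$ and $H(U+V)-H(V|Y)$ are achievable with distortion $\mathbb E\bar\rho(X,Y,g(U+V))$, for any distortion function $\bar\rho$ and reconstruction function $g$.

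**Theorem 4.** Let $U,V\in\mathbb R^d$ be generated by arbitrary test channels $P_{U|X}$ and $P_{V|Y}$. Suppose that $I(X;U)$, $I(Y;V)$, $I(U;W)$ and $I(V;W)$ are finite. Let $g$ be a Borel function with $\mathbb E\rho(Z,g(W))\le\Delta<\infty$. Then $(R_1,R_2,\Delta)$ is achievable whenever
$$R_1\ge I(X;U)+I(V;W)-I(U;V),\qquad R_2\ge I(Y;V)+I(U;W)-I(U;V).$$

*Proof.* Replace $g$ by $g\mathbb 1_{\{|g|\le r\}}$, and then approximate it in probability by a continuous function with the same bound. By dominated convergence, we may thus take $g$ bounded and continuous, at an arbitrarily small cost in distortion.

Since $I(U;V)\le I(X;U)<\infty$, Theorem 2 applies. By (3), $H(\widehat W)-H(\widehat U|X)$ and $H(\widehat W)-H(\widehat V|Y)$ converge to the two stated bounds. The distortion also converges. Fix one sufficiently fine discretization.

Let $X_m,Y_m$ be increasing finite quantizations that generate $\sigma(X),\sigma(Y)$. Use the test channels $P_{\widehat U|X_m}$ and $P_{\widehat V|Y_m}$. By martingale convergence, they converge almost surely to $P_{\widehat U|X}$ and $P_{\widehat V|Y}$. Hence the entropies and the distortion converge as $m\to\infty$.

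The alphabets of $\widehat U,\widehat V$ generate a free abelian group. For large $p$, some homomorphism from this group to $\mathbb F_p$ is injective on both alphabets and on their sumset. Apply [3] with
$$\bar\rho(x,y,\hat z)=\mathbb E[\rho(Z,\hat z)\mid X_m=x,\ Y_m=y].$$
The code depends only on the quantized sequences, and the source is memoryless. Its expected $\rho$-distortion therefore equals its expected $\bar\rho$-distortion. ∎

This extends the structured layer of the two-help-one bound in [1] to general sources and test channels.

## VI. Conclusion

Two real random variables can always be discretized separately while preserving the information terms that arise in linear coding. For more summands or higher dimension this is false in general, but it holds whenever the terms in (3) are finite. We have not characterized all laws that admit a faithful discretization when $(k,d)\ne(2,1)$. Nor have we treated systems of several linear combinations, as in [8].

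## Appendix A: Proof of Lemma 4

For $|y-u|\le r$ we have
$$G_\alpha(y)-F_\alpha(u)=\int\psi_{u,y}\,d\alpha,\qquad\psi_{u,y}(x):=\lambda_r((-\infty,y-x])-\mathbb 1_{\{x\le u\}}.\tag{4}$$
Here $|\psi_{u,y}|\le1$, and $\psi_{u,y}$ vanishes outside $[u-2r,u+2r]$. Thus $T_r^\alpha(u)$ depends only on the restriction of $\alpha$ to this interval. It is unchanged when that restriction is multiplied by a positive constant.

**Step 1 (Stability).** We claim that, for finite nonatomic $\alpha,\alpha'$ and $0<\epsilon\le1$,
$$\alpha\{|T_r^\alpha-T_r^{\alpha'}|\ge\epsilon r\}\le\frac{16}{\epsilon}\|\alpha-\alpha'\|.\tag{5}$$
Put $y=T_r^\alpha(u)$, $y'=T_r^{\alpha'}(u)$ and $\beta=\alpha*\lambda_r$. By (4),
$$|G_\alpha(y')-G_\alpha(y)|=\Big|\int\psi_{u,y'}\,d(\alpha-\alpha')\Big|\le|\alpha-\alpha'|\big([y-3r,y+3r]\big).$$
Partition $\mathbb R$ into intervals $\mathsf I$ of length $\epsilon r$, and set $a_{\mathsf I}=|\alpha-\alpha'|(\mathsf I+[-3r,3r])$.

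Suppose that $y\in\mathsf I$ and $|y-y'|\ge\epsilon r$. Then the part of $\mathsf I$ on one side of $y$ has $\beta$-measure at most $a_{\mathsf I}$. The points $y\in\mathsf I$ with this property have $\beta$-measure at most $2a_{\mathsf I}$. Since $T_r^\alpha$ carries $\alpha$ to $\beta$, the left side of (5) is at most
$$2\sum_{\mathsf I}a_{\mathsf I}\le2(6/\epsilon+2)\|\alpha-\alpha'\|.$$
This proves (5).

**Step 2 (Approximation).** Given $\delta>0$, choose a strictly positive step function $f$, with finitely many breakpoints, such that $\alpha'=f\mu$ satisfies $\|\alpha-\alpha'\|\le\delta$.

By (4), $T_r^{\alpha'}=T_r^\mu$ outside the $2r$-neighborhood of the breakpoints. Both $\alpha$ and $\alpha'$ are nonatomic, so they give this neighborhood measure $o(1)$. Hence (5) gives
$$\limsup_{r\to0}\alpha\{|T_r^\alpha-T_r^\mu|\ge\epsilon r\}\le16\delta/\epsilon.$$
Since $\delta$ is arbitrary and $|T_r^\alpha-T_r^\mu|\le2r$, this proves (1).

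Also, $(T_r^\mu)_*\alpha'$ is within $o(1)$ of $(T_r^{\alpha'})_*\alpha'=\alpha'*\lambda_r$. The left side of (2) is therefore at most $2\delta+o(1)$. ∎

## Appendix B: Proof of Theorem 1

In each case we construct integer variables $A,B$, from $U,V$ respectively, such that $|A/\theta-U|$ and $|B/\theta-V|$ tend to $0$ uniformly. We then set
$$\widehat U=\theta^{-1}[A]_M,\qquad\widehat V=\theta^{-1}[B]_M,\qquad M=\theta^2.$$
By Lemmas 1(a) and 3, it suffices to prove
$$\limsup I(A;A+B,S)\le I(U;W,S)\tag{6}$$
when the right side is finite, together with the analogous bound for $B$.

**Step 1 (At most one finite term).** This step is valid in $\mathbb R^d$. Take $\theta=n$ and $A=\lfloor\theta U\rfloor$. If $I(U;W)=I(V;W)=\infty$, take $B=\lfloor\theta V\rfloor$. There is then nothing to prove.

Otherwise suppose, by symmetry, that $I(U;W)<\infty=I(V;W)$. Take $B=\lfloor\theta V\rfloor+N$, where $N$ is independent and uniform on $\{1,\dots,L\}^d$, with $L=\lceil\sqrt\theta\rceil$. Then $A+B=\lfloor\theta W\rfloor+N-C$, where $C\in\{0,1\}^d$ is a function of $(U,W)$. Therefore
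$$I(A;A+B,S)\le I(U;W,S)+I(U;N-C\mid W,S).$$
The last term is at most $H(N-C)-H(N)\le d\log(1+1/L)$. This proves (6).

**Step 2 (Matching the atoms).** From now on, $I(U;W)$ and $I(V;W)$ are both finite. Put $U'=-V=U-W$. Let $\mu,\mu'$ be the laws of $U,U'$. Let $\mathsf P,\mathsf P'$ be their sets of atoms, and let $\mu_c,\mu_c'$ be their nonatomic parts.

By Lemma 1(b), the conditional law $\alpha_w=P_{U|W=w}$ satisfies
$$\alpha_w\ll\mu,\qquad\tau_{-w}\alpha_w\ll\mu'\tag{7}$$
for almost every $w$. Thus, almost surely, $U\in\mathsf P$ exactly when $U$ is an atom of $\alpha_W$. The same statement holds for $U'\in\mathsf P'$. The events $\{U\in\mathsf P\}$ and $\{U'\in\mathsf P'\}$ therefore coincide almost surely.

**Step 3 (Aligning the rearrangements).** Define $\widetilde U_r=U$ if $U\in\mathsf P$, and $\widetilde U_r=T_r^{\mu_c}(U)$ otherwise. Define $\widetilde U'_r$ in the same way from $\mathsf P'$ and $\mu'_c$. We claim that
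$$e(r):=\sup_{0<t\le r}\frac1t\,\mathbb E\big|\widetilde U_t-\widetilde U'_t-W\big|\to0\quad\text{as }r\to0.\tag{8}$$

On $\{U\in\mathsf P\}$ the difference is zero. On the complement, condition on $W=w$, and let $\alpha$ be the nonatomic part of $\alpha_w$. By (7) and (1), the following hold in $L^1(\alpha)$:
$$T_r^{\mu_c}(u)=T_r^\alpha(u)+o(r),$$
$$T_r^{\mu_c'}(u-w)=T_r^{\tau_{-w}\alpha}(u-w)+o(r)=T_r^\alpha(u)-w+o(r).$$
Subtract these and integrate over $w$. The difference is always at most $2r$, so dominated convergence gives (8).

**Step 4 (Quantization).** Choose $\theta=\theta_n$ by Lemma 1(e) for the set $\mathsf P\cup\mathsf P'$. Choose $L=L_n\to\infty$ with $L\le\sqrt\theta$ and $L\,e(\theta^{-1/2})\to0$. Put $r=L/\theta$, and define
$$A=\lfloor\theta\widetilde U_r+\tfrac12\rfloor,\qquad B=-\lfloor\theta\widetilde U'_r+\tfrac12\rfloor.$$
These choices depend only on $P_{UV}$. They are symmetric under $(U,U',W)\mapsto(U',U,-W)$, so it suffices to prove (6).

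Put
$$F=\{\theta\widetilde U_r+\tfrac12\},\qquad R=\theta(\widetilde U_r-\widetilde U'_r-W).$$
By (8), $\mathbb E|R|\to0$. Substitution gives $A+B=-\lfloor F-\theta W-R\rfloor=C+N$, where
$$C=-\lfloor F-\theta W\rfloor,\qquad N=\lfloor F-\theta W\rfloor-\lfloor F-\theta W-R\rfloor.$$
Consequently,
$$I(A;A+B,S)\le I(U;W,S)+I(A;C\mid W,S)+H(N).\tag{9}$$

**Step 5 (Removing the carry).** Assume $I(U;W,S)<\infty$. By Lemma 1(b), the law $\alpha=P_{U|W=w,S=s}$ satisfies $\alpha\ll\alpha_w$ for almost every $(w,s)$. Fix such a pair. Let $\alpha_c\ll\mu_c$ be the restriction of $\alpha$ to the complement of $\mathsf P$.

On $\{U\notin\mathsf P\}$, by (2), the law of $\widetilde U_r$ is within $o(1)$ of $\alpha_c*\lambda_r$. Moreover,
$$D_{\alpha_c*\lambda_r}(t)\le|t|/r\le1/L\qquad\text{for }|t|\le1/\theta.$$
By Lemma 2, on this event, $F$ is asymptotically uniform and independent of $A$ in total variation. On $\{U\in\mathsf P\}$, the choice of $\theta$ gives $F\to\frac12$ pointwise.

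*The term $H(N)$.* On $\{U\in\mathsf P\}$ we have $R=N=0$. On the complement, $N\ne0$ requires $F-\theta W$ to lie within $|R|$ of an integer. Since $F$ is asymptotically uniform given $(W,S)$, and $R\to0$ in probability, we get $P(N\ne0)\to0$. Now $|N|\le|R|+1$, so
$$\mathbb E|N|\le\mathbb E|R|+P(N\ne0)\to0.$$
Lemma 1(c) gives $H(N)\to0$.

*The term $I(A;C|W,S)$.* Given $(w,s)$, the variable $C$ is a function of $F$ with at most two values. There are two cases.

- Suppose $w\notin\mathsf P-\mathsf P'$. By (7), $\alpha$ has no atoms. Then $C$ is asymptotically independent of $A$, and Lemma 1(d) gives $I(A;C|w,s)\to0$.
- Suppose $w\in\mathsf P-\mathsf P'$. Then $\theta w=m_n+o(1)$ for some integers $m_n$. Thus $C=m_n$ unless $F$ is within $o(1)$ of $0$ or $1$. This exception has vanishing probability on both events above. Hence $I(A;C|w,s)\le H(C|w,s)\to0$.

These conditional informations are bounded by $\log2$, so their average tends to $0$. Now (9) gives (6). ∎

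## Appendix C: Proof of Theorem 2

Let $\mu_i$ and $\omega$ be the laws of $U_i$ and $W$.

**Step 1 (Smoothness is common to all the variables).** Fix a sequence $x_n\to0$. Call a finite measure $\alpha$ *smooth along* $(x_n)$ if $D_\alpha(x_n)\to0$. This property is preserved by translations and by norm-convergent sums. It also passes to every finite $\alpha'\ll\alpha$, as one sees by approximating $d\alpha'/d\alpha$ in $L^1(\alpha)$ by continuous functions of compact support.

Hence every finite measure $m$ has an essentially largest set $\mathsf B(m)$ on which its restriction is smooth. This set is translation-equivariant. If $m'\ll m$, then $\mathsf B(m')=\mathsf B(m)$ up to an $m'$-null set.

Given $U_{-i}$, the law of $U_i$ is absolutely continuous with respect to $\mu_i$. Its translate, the conditional law of $W$, is absolutely continuous with respect to $\omega$. Therefore
$$\{U_i\in\mathsf B(\mu_i)\}=\{W\in\mathsf B(\omega)\}\quad\text{almost surely, for every }i.\tag{10}$$

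Consider the $\sigma$-field of events that are almost surely determined by each one of $U_1,\dots,U_k,W$. Its finite partitions have entropy at most $I(U_1;U_2)<\infty$, so it is purely atomic. Let $J$ index its atoms.

Condition on $J=j$. The hypotheses are preserved, and this $\sigma$-field becomes trivial. Thus (10) yields:

(∗) If a nonzero measure that is absolutely continuous with respect to one of $\mu_1,\dots,\mu_k,\omega$ is smooth along $(x_n)$, then all of $\mu_1,\dots,\mu_k,\omega$ are smooth along $(x_n)$.

**Step 2 (Compactness).** Write $D=D_{\mu_1}$ and $\gamma_u=P_{W|U_1=u}$. Both $I(U_1;W)$ and $I(U_1;W-U_1)$ are finite. Hence, for almost every $u$,
$$\gamma_u\ll\omega,\qquad\tau_{-u}\gamma_u\ll P_{W-U_1}.$$
So $u\mapsto\gamma_u$ and $u\mapsto\tau_{-u}\gamma_u$ are measurable maps into separable $L^1$ spaces. By Lusin's theorem, both are continuous on a compact set $\mathsf K$ with $\mu_1(\mathsf K)>0.9$. This measure can be made arbitrarily close to $1$.

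If $u_n\to u$ in $\mathsf K$, then
$$D_{\gamma_u}(u_n-u)\le\|\gamma_u-\gamma_{u_n}\|+\|\tau_{-u_n}\gamma_{u_n}-\tau_{-u}\gamma_u\|\to0.$$
By (∗), it follows that
$$u_n\to u\text{ in }\mathsf K\quad\Longrightarrow\quad D(u_n-u)\to0.\tag{11}$$
By Lemma 1(f), every $y$ with $D(y)\le1$ lies in $\mathsf K-\mathsf K$. Compactness, subadditivity and (11) then give
$$y_n\to0,\ \ D(y_n)\le1\quad\Longrightarrow\quad D(y_n)\to0.\tag{12}$$
In particular, there is $\delta>0$ such that $|y|\le\delta$ and $D(y)\le1$ imply $D(y)\le\frac12$.

**Step 3 (The subspace).** Let
$$E=\{x:\ D(tx)\to0\text{ as }t\to0\}.$$
By subadditivity, $E$ is a subspace, and $D(x)\to0$ as $x\to0$ within $E$.

We claim that if $x_n\to0$ and $D(x_n)\to0$, then $x_n\in E$ for all large $n$. Suppose not. Subtract the components in $E$ and pass to a subsequence. We may then assume that $x_n\in E^\perp\setminus\{0\}$, that $D(x_n)\le\frac12$, and that $x_n/|x_n|\to v\in E^\perp$.

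By induction on the integer $m$, we have $D(mx_n)\le\frac12$ whenever $m|x_n|\le\delta$. Lower semicontinuity gives $D(tv)\le\frac12$ for $0\le t\le\delta$. By (12), $v\in E$. This is impossible, since $v$ is a unit vector in $E^\perp$.

By the claim and (11), each $u\in\mathsf K$ has a neighborhood in $\mathsf K$ that lies in $u+E$. Hence $\mathsf K$ meets only finitely many cosets of $E$. Letting $\mu_1(\mathsf K)\to1$, we see that $\mu_1$ is carried by countably many cosets.

Furthermore, $\mu_1$ is the norm limit of its convolutions with uniform laws on small balls of $E$. It therefore has a density on each coset.

The same argument applies to every $\mu_i$, and by (∗) it gives the same subspace $E$. Finally, the joint law is absolutely continuous with respect to $\prod_i\mu_i$, because $\sum_iI(U_i;U_1,\dots,U_{i-1})<\infty$. This proves (a).

**Step 4 (Discretization).** Number the values of $J$ by positive integers. Choose an orthogonal matrix $O_j$ whose first $\dim E_j$ rows span $E_j$, and put $Y_l=O_JU_l$. The first $\dim E_J$ coordinates of $Y_l$ are called *continuous*. The remaining, *discrete*, coordinates take values in one countable set. Choose $\theta$ for this set by Lemma 1(e). Define
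$$A_l=\lfloor\theta Y_l+\tfrac12\rfloor,\qquad\widehat U_l=\mathbb 1_{\{J\le n\}}\,\theta^{-1}O_J^{\mathsf T}[A_l]_{\theta^2}.$$
This is a deterministic discretization with the stated bound.

The carry $C=\sum_lA_l-\lfloor\theta O_JW+\frac12\rfloor$ takes a bounded number of values. Since $J$ is a function of $W$ and of $U_{-i}$, Lemma 3 gives
$$I(\widehat U_{-i};\widehat W,S)\le I(U_{-i};W,S)+I(A_{-i};C\mid W,S)+o(1).$$

Suppose that $I(U_{-i};W,S)<\infty$, and fix a typical value $(w,s)$. This determines $J=j$. The discrete coordinates of $C$ vanish with probability tending to $1$. The continuous coordinates of $C$ are functions of $w$ and of the continuous coordinates of $\{\theta Y_l+\frac12\}$, $l\ne i$.

By Lemma 1(b) and part (a), the conditional law of $U_{-i}$ is a countable mixture of densities on cosets of $E_j^{k-1}$. Apply Lemma 2 on each coset, using continuity of translation in $L^1$. It shows that these fractional parts are asymptotically uniform and independent of $A_{-i}$.

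Lemma 1(d) gives $I(A_{-i};C|w,s)\to0$. Bounded convergence now proves (b). ∎

## Appendix D: Proof of Theorem 3

Suppose that the variables lie in a subspace. Projecting a faithful discretization onto that subspace gives another faithful discretization, by data processing and Lemma 1(a). It therefore suffices to treat $k\ge3$, $d=1$, and $k=d=2$.

### A. Three or More Real Summands

Let $\Xi$ be a fair bit. If $\Xi=0$, all the $U_i$ are zero. If $\Xi=1$, let $U_1,U_2$ be independent and uniform on $[0,1]$, let $U_3=-U_1-U_2$, and let all other summands be zero. Then $W=0$, so $I(U_{-i};W)=0$ for every $i$. Suppose that a faithful discretization exists.

**Step 1 (The sum is nearly constant).** The bit $\Xi$ is a function of $U_1$, and also of $U_2$. By Lemma 1(a), $I(\widehat U_{-i},\Xi;\widehat W)\to0$ for $i=1,2$.

Condition on $\Xi=0$. The variables $A=\widehat U_1$ and $B=\widehat W-\widehat U_1$ are independent, and each has vanishing mutual information with $\widehat W$. We show that $\widehat W$ is nearly constant; compare [12].

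Let primes denote an independent copy. Put $p_A=P(A>A')$, and define $p_B,p_W$ similarly from $B,\widehat W$. Each is at most $\frac12$. The events
$$\{A>A',\ \widehat W\le\widehat W'\},\qquad\{B<B',\ \widehat W>\widehat W'\}$$
are disjoint subsets of $\{A>A',\ B<B'\}$. By Pinsker's inequality,
$$p_A(1-p_W)+p_Bp_W\le p_Ap_B+o(1).$$
Since $1-p_W\ge p_B$, we get $p_Bp_W\to0$. By symmetry, $p_Ap_W\to0$. Since $p_W\le p_A+p_B$, it follows that $p_W\to0$.

So $\widehat W$ equals a constant with probability tending to $1$. Because $I(\Xi;\widehat W)\to0$, the same holds given $\Xi=1$.

**Step 2 (Additivity).** Condition on $\Xi=1$, and fix the seeds by averaging. We obtain finite-valued functions $f,g,h$, depending on $n$, such that $f$ tends to the identity in measure on $[0,1]$ and
$$f(u)+g(v)=h(u+v)$$
outside a subset of $[0,1]^2$ of measure $\epsilon\to0$.

For each $t\in[0,\frac12]$, we then have $f(u+t)-f(u)=g(v+t)-g(v)$ on $[0,\frac12]^2$, outside a set of measure $2\epsilon$. Fixing a suitable $v$ gives a number $a(t)$ such that
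$$f(u+t)-f(u)=a(t)$$
for all $u\in[0,\frac12]$ outside a set of measure $4\epsilon$.

Once $12\epsilon<\frac14$, a union bound over $u\in[0,\frac14]$ gives $a(s+t)=a(s)+a(t)$ for $s,t\ge0$ with $s+t\le\frac14$. Thus $a(\frac14)=m\,a(\frac1{4m})$ for every positive integer $m$. Since $a$ has finite range, $a(\frac14)=0$. This contradicts the convergence of $f$ to the identity. ∎

### B. Two Planar Summands

Let $p_0,\dots,p_4$ be the vertices of a regular pentagon of diameter $1/10$, indexed modulo $5$. Let $e_j$ be a unit vector parallel to the side $p_{j+2}p_{j+3}$, and hence to the diagonal $p_{j+1}p_{j+4}$.

Take four independent variables: $J$ uniform on $\mathbb Z_5$, $B$ uniform on $\mathbb Z_5\cup\{*\}$, and standard Gaussians $G,G'$. Define
$$U=Ge_J,\qquad W=\begin{cases}p_B,&B\ne*,\\10G'e_J,&B=*,\end{cases}\qquad V=W-U.$$
Conditioning on $J$, and on $(J,B)$, gives $I(U;W)\le\log5$ and $I(V;W)\le\log30+\frac12\log101$. Suppose that a faithful discretization exists.

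**Step 1 (Conditional laws).** Given $\delta>0$, choose a finite-valued function $Q$ of $W$ with $I(U;W|Q)\le\delta$. By Lemma 1(a), $H(Q|\widehat W)\to0$ and $I(\widehat U;Q)\to I(U;Q)$. Faithfulness and data processing then give
$$I(\widehat U;Q|\widehat W)\to0,\qquad\limsup I(\widehat U;\widehat W|Q)\le\delta,\qquad I(\widehat U;W|Q)\le\delta.$$
Apply Pinsker's inequality to compare successively
$$P_{\widehat U|\widehat W},\quad P_{\widehat U|\widehat W,Q},\quad P_{\widehat U|Q},\quad P_{\widehat U|W}.$$
Letting $\delta\to0$ gives $\mathbb E\|P_{\widehat U|\widehat W}-P_{\widehat U|W}\|\to0$. The same holds for $\widehat V$.

Now $P_{\widehat U|\widehat W}=\tau_{\widehat W}P_{-\widehat V|\widehat W}$. Hence there is $\eta\to0$ such that, with probability tending to $1$, the pair $(w,x)=(W,\widehat W)$ satisfies
$$|x-w|\le\eta,\qquad\|P_{\widehat U|W=w}-\tau_xP_{-\widehat V|W=w}\|\le\eta.\tag{13}$$

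Let $m_j$ be the law of $\widehat U$ given $J=j$, and write $D_j=D_{m_j}$. Let $m_{j,w}$ be the law of $-\widehat V$ when $V=w-Ge_j$. Comparing two unit-variance Gaussians on the same line gives
$$\|m_{j,w}-m_{j,w'}\|\le|w-w'|\qquad\text{if }w-w'\in\mathbb Re_j.\tag{14}$$

**Step 2 (The vertices).** Each vertex has positive probability. For large $n$, we can therefore choose $q_b$ such that $(p_b,q_b)$ satisfies (13). This means that $q_b\to p_b$ and
$$\Big\|\sum_jm_j-\sum_j\tau_{q_b}m_{j,p_b}\Big\|\to0.$$
Both $m_j$ and $\tau_{q_b}m_{j,p_b}$ converge weakly to the law of $Ge_j$. The five limit laws are carried by disjoint open double cones. Hence $\|m_j-\tau_{q_b}m_{j,p_b}\|\to0$ for each $j$. By (14),
$$D_j(q_b-q_{b'})\le\tfrac1{10}+o(1)\qquad\text{if }p_b-p_{b'}\in\mathbb Re_j.\tag{15}$$

**Step 3 (The continuous part).** Fix $j$. Let $\mathsf K$ be the finite set of values $x$ of $\widehat W$ for which some $w\in\mathbb Re_j$ satisfies
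$$|x-w|\le\eta,\qquad\|m_j-\tau_xm_{j,w}\|\le\eta.$$
By (13), given $J=j$ and $B=*$, we have $\widehat W\in\mathsf K$ with probability tending to $1$.

Under this conditioning,
$$I(\widehat U;\widehat V)\le I(U;V)=\tfrac12\log1.01\le\tfrac1{200}.$$
By Pinsker's inequality, independent copies of $\widehat U$ and $\widehat V$ have their sum in $\mathsf K$ with probability at least $0.95-o(1)$. So some translate of $\mathsf K$ has $m_j$-measure greater than $0.9$.

By Lemma 1(f), $D_j(y)\le1$ implies $y\in\mathsf K-\mathsf K$. The definition of $\mathsf K$ and (14) now give
$$D_j(y)\le1\quad\Longrightarrow\quad D_j(y)\le|y|+4\eta\ \text{ and }\ \operatorname{dist}(y,\mathbb Re_j)\le2\eta.\tag{16}$$

**Step 4 (Commensurability).** Let $\Lambda=\{y:\ |y|\le\frac14,\ D_j(y)\le1\}$. This set is finite and symmetric. For large $n$, (16) gives $D_j\le\frac12$ on $\Lambda$. Thus a sum of two elements of $\Lambda$ belongs to $\Lambda$ whenever its length is at most $\frac14$.

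By (15), $\Lambda$ contains the nonzero vectors $q_{j+3}-q_{j+2}$ and $q_{j+4}-q_{j+1}$. Both have length at most $\frac18$. Let $y_0$ be a shortest nonzero element of $\Lambda$.

Start from either of these two vectors, and add $\pm y_0$ for as long as this shortens it. We stop at some $y_1\in\Lambda$ with $|\langle y_1,y_0\rangle|\le|y_0|^2/2$.

Suppose that $y_1\ne0$. Then $|y_1|\ge|y_0|$, so the lines through $y_0$ and $y_1$ meet at an angle of at least $60^\circ$. Each of $y_0,y_1$ has a multiple in $\Lambda$ with length in $[\frac18,\frac14]$. By (16), both multiples lie within $2\eta$ of $\mathbb Re_j$. This is impossible for large $n$.

Hence $y_1=0$. For every $j$, the vectors $q_{j+3}-q_{j+2}$ and $q_{j+4}-q_{j+1}$ are therefore rational multiples of each other.

**Step 5 (Irrationality).** For large $n$, the points $q_0,q_1,q_4$ are not collinear. Choose affine coordinates in which they are $(0,0),(1,0),(0,1)$.

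The cases $j=3$ and $j=2$ give $q_2=(s,1)$ and $q_3=(1,t)$, with $s,t$ rational. The case $j=0$ gives $s=t$, and the case $j=4$ gives $t(s-1)=1$. Thus $s^2-s-1=0$, which has no rational solution. This contradiction completes the proof. ∎
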